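\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,booktabs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\rt}{right}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\last}{last}

\title{Ulam sequences can grow superpolynomially}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kravitz recently showed that the $n$-th term of the Ulam sequence is $e^{O(\sqrt n)}$, by an argument that works for any finite initial set. We prove that in this generality the bound is optimal: every finite increasing list of positive integers is the beginning of an Ulam sequence whose $n$-th term is $e^{\Theta(\sqrt n)}$. These appear to be the first Ulam sequences proved to grow faster than linearly. We also realize many intermediate rates, determine exactly which polynomial growth exponents occur, and show that positive density is undecidable. The main tool is an additive-combinatorial proposition that embeds systems of unique-sum equations into a single Ulam sequence.
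\end{abstract}

\maketitle

\section{Introduction}

Ulam~\cite{ulam} proposed in 1964 a simple rule for continuing an increasing list of positive integers: append the least integer, larger than the last term, that is a sum of two distinct earlier terms in exactly one way. From any \emph{initial set} $u_1<\cdots<u_d$ with $d\geq2$, the rule produces an infinite sequence, which we call an \emph{Ulam sequence}. The classical example has initial set $\{1,2\}$, and general initial sets go back to Wunderlich~\cite{wun}. By a \emph{representation} of $n$ in a set $X$ we mean an unordered pair of distinct elements of $X$ with sum $n$. Thus an infinite set $\cU=\{u_1<u_2<\cdots\}\subseteq\N=\{1,2,\ldots\}$ is an Ulam sequence if and only if
\begin{equation}\label{eq:rule}
n\in\cU\quad\Longleftrightarrow\quad n\text{ has exactly one representation in }\cU
\end{equation}
for all sufficiently large $n$.

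The basic question about these sequences is how fast they grow. The classical sequence seems to grow linearly, and several two-term families are known to do so because their differences are eventually periodic~\cite{SS,CF}. Shostka~\cite{sho} recently found numerical evidence that some large random initial sets lead to density zero, and he reports knowing of no initial set for which this has been proved. Upper bounds were exponential (see~\cite{CS}) until Kravitz~\cite{kra} showed that $u_n\leq e^{O(\sqrt n)}$. He treats the classical sequence, but his proof applies to every initial set (see Appendix~\ref{apdx}).

Apart from the bound $u_n\le 2u_{n-1}$, that proof uses only the implication ``$\Leftarrow$'' of~\eqref{eq:rule}. Kravitz observes that these properties cannot give more, since they are shared by the set
$$\cB:=\{n\in\N: n\text{ has at most two $1$'s in binary}\}.$$
Of course $\cB$ is very far from being an Ulam sequence: all of its large elements have several representations. One might therefore hope that the implication ``$\Rightarrow$'' leads to a much better bound, perhaps a polynomial one. Our main result says that it does not.

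\begin{theorem}\label{thm:main}
There is an Ulam sequence with $u_n=e^{\Theta(\sqrt n)}$. Moreover, it can be chosen to begin with any prescribed finite increasing list of positive integers.
\end{theorem}

Our initial sets are enormous, and the growth of the classical sequence remains open. The theorem does, however, give sequences of growth $e^{\Theta(\sqrt n)}$ that agree with the classical one for as long as we like and satisfy~\eqref{eq:rule} with finitely many exceptions. So the order $\sqrt n$ in Kravitz's exponent cannot be reduced using only a computation of finitely many terms and the eventual validity of Ulam's rule.

The same method reaches growth rates throughout the range between $n$ and $e^{\Theta(\sqrt n)}$. Call a function $h\colon\N\to\N$ \emph{admissible} if $h(1)=1$, the increments $h(k+1)-h(k)$ lie in $\{-1,0,1\}$, and some multitape Turing machine prints these increments in order, the first $k$ of them within $O(k)$ steps.

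\begin{theorem}\label{thm:rates}
For every admissible $h$ there is an Ulam sequence $\cU$, with any prescribed beginning, such that
$$|\cU\cap[1,x]|\asymp\sum_{1\le k\leq\log_2x}h(k)\,2^{k-h(k)}\qquad\text{as }x\to\infty.$$
\end{theorem}

Here and below, implied constants may depend on the sequence. The extreme choices $h(k)=1$ and $h(k)=k$ give linear growth and Theorem~\ref{thm:main}, respectively. Other choices give the following.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item Each of the following is satisfied by some Ulam sequence: $u_n\asymp n^\alpha$ for any given rational $\alpha\geq1$; $\log u_n\asymp n^\beta$ for any given rational $0<\beta\leq1/2$; and $u_n\asymp n\log n$.
\item A real number $\alpha\geq1$ equals $\lim_{n\to\infty}\log u_n/\log n$ for some Ulam sequence if and only if it is the limit of a computable sequence of rationals.
\item Some Ulam sequence has positive upper density and yet satisfies $|\cU\cap[1,x]|\leq(\log x)^{2+o(1)}$ along an unbounded sequence of $x$.
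\item No algorithm decides from an initial set whether the resulting Ulam sequence has positive upper density, even under the promise that either $u_n\asymp n$ or $\log u_n\asymp\sqrt n$.
\end{enumerate}
\end{corollary}

For Theorem~\ref{thm:main}, we place dilates of various subsets of $\cB$ in different residue classes to a large modulus. A few designated pairs of classes generate all of the terms, each exactly once. Every other pair produces unwanted sums, and we suppress these by arranging for two full copies of $\cB$ to add up to the same class. This works because $\cB+\cB$ has no large unique sums. The difficulty is that the protective copies of $\cB$ must themselves be uniquely generated, and that they create unwanted sums of their own.

\section{Additive-combinatorial input}

Both theorems rest on a general embedding result. For sets $X,Y$ of nonnegative integers, let $(X*Y)(n)$ be the number of \emph{ordered} pairs $(x,y)\in X\times Y$ with $x+y=n$, and let $\lambda\cdot X:=\{\lambda x:x\in X\}$. Write $X\approx Y$ if $X$ and $Y$ differ in finitely many elements. For a function $\Phi$ on $\N$, set
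$$\langle\Phi\rangle:=\{n\in\N:\Phi(n)=1\}.$$

A \emph{system} is a list of sets $X_1,\ldots,X_r\subseteq\N$ satisfying equations $X_i\approx\langle\Phi_i\rangle$, where each $\Phi_i$ is a finite sum of terms of the forms $X_j*X_k$ (with $j,k$ arbitrary) and $\one_{X_j}$ (with $j<i$). Terms may be repeated. The empty sum is allowed, so any finite set can be included in a system. An \emph{output} of the system is a set $W\subseteq\N$ with $W\approx\langle\Psi\rangle$, where $\Psi$ is a finite sum of terms of the form $X_j*X_k$ only. We say that $W$ is \emph{absorbing} if, for all
$$X,Y\in\{\{0\},X_1,\ldots,X_r,W\},$$
every sufficiently large element of $X+Y$ has at least two representations in $W$.

\begin{proposition}\label{prop:add}
Let $W$ be an infinite absorbing output of a system $X_1,\ldots,X_r$, and let $P\subseteq\N$ be finite and nonempty. Then there are an Ulam sequence $\cU$ with $\cU\cap[1,\max P]=P$ and integers $b_0$ and $M\geq1$ such that
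$$b_0+M\cdot W\ \subseteq\ \cU\ \subseteq\ [-M,M]+M\cdot(\{0\}\cup X_1\cup\cdots\cup X_r\cup W).$$
\end{proposition}

Equations over sets of integers with union, intersection, and addition were studied by Je\.z and Okhotin. They used such equations to simulate automata on digit expansions~\cite{JO1}, and they packed several unknown sets into residue classes of a single one~\cite{JO2}. We use both of these ideas. Our problem is different because the one available equation~\eqref{eq:rule} is fixed in advance, and because its solution has to stay sparse.

\subsection{A finite model}

We begin with a configuration in a cyclic group. In the application, the sets $\Sigma$ and $F_s$ below will locate copies of $W$, and the sets $D_s$ will locate single terms of $\cU$ that translate the former copies onto the latter. Part (b) will say that unwanted sums are suppressed, and parts (c)--(e) will say that wanted sums are spared.

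\begin{lemma}\label{lem:model}
Let $T$ be a finite set, and let $\star$ be an additional symbol. There are a cyclic group $H$ of finite order at least $|T|$, a three-element set $\Sigma\subseteq H$, and sets $D_s\subseteq H$ for $s\in T\cup\{\star\}$ such that, with $F_s:=D_s+\Sigma$, the following hold for all $s,s'\in T\cup\{\star\}$ and $t,t'\in T$.
\begin{enumerate}[\upshape(a)]
\item Each element of $F_s$ is uniquely of the form $d+\sigma$ with $d\in D_s$ and $\sigma\in\Sigma$.
\item We have $D_s+F_{s'}\subseteq F_s+F_{s'}$, \ $D_s\cup F_s\subseteq F_t+F_s$, \ and $\Sigma\subseteq F_\star+F_\star$.
\item The set $F_s$ is disjoint from $D_s$ and $F_s+\Sigma$. The set $\Sigma$ is disjoint from $\Sigma+\Sigma$ and $F_t+F_{t'}+\Sigma$.
\item None of $D_t$, $F_t$, $F_t+\Sigma$, $F_t+F_{t'}$, $F_\star+F_\star$ contains $0$.
\item If $s,s'\neq t$, then $F_t$ is disjoint from $F_s+F_{s'}$.
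\end{enumerate}
\end{lemma}

\begin{proof}
For an odd prime $p$, let $A_p$ be the set of powers of $2$ in $\Z/(2^p-1)\Z$. Then $A_p+A_p$ consists of the residues with one or two binary $1$'s, whereas the elements of $-A_p$ have $p-1$ binary $1$'s. In particular,
\begin{equation}\label{eq:A}
A_p\subseteq A_p+A_p,\qquad 0\notin A_p+A_p,\qquad A_p\cup\{0\}\subseteq A_p-A_p,
\end{equation}
the last because $a=2a-a$. Next, the set $\Delta:=\{0,1,2,4,5,9\}\subseteq\Z/12\Z$ satisfies
$$\Delta+\Delta=\Z/12\Z\qquad\text{and}\qquad\Delta\cap(\Delta+6)=\emptyset.$$
(It is a known example of a set with more sums than differences; see~\cite{nat} for this subject.) Choose distinct primes $p(u)\geq7$ for $u\in T$. We define $H$, $\Sigma$, and the $D_s$ as Cartesian products of the following factors, where the last row is used once for each $u\in T$.
\begin{center}
\begin{tabular}{llll}
\toprule
$H$&$\Sigma$&$D_t$ for $t\in T$&$D_\star$\\
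\midrule
$\Z/12\Z$&$\{6\}$&$\Delta$&$\Delta$\\
$\Z/7\Z$&$\{1,2,4\}$&$\{3\}$&$\{0\}$\\
$\Z/31\Z$&$\{0\}$&$A_5$&$\Z/31\Z$\\
$\Z/(2^{p(u)}-1)\Z$&$\{0\}$&$-A_{p(u)}$ if $t=u$, else $A_{p(u)}\cup\{0\}$&$A_{p(u)}\cup\{0\}$\\
\bottomrule
\end{tabular}
\end{center}
The moduli are pairwise coprime, so $H$ is cyclic.

Parts (a) and (b) must be checked in every factor. Part (a) holds because in each factor either $\Sigma$ or $D_s$ is a singleton. Modulo $12$, every $F_s+F_{s'}$ is the whole group, which gives (b). Modulo $7$, write $D_s=\{d_s\}$. Then $F_s+F_{s'}$ is the complement of $\{d_s+d_{s'}\}$, and the three inclusions amount to $0\notin\{1,2,4\}$ and $3\notin\{0,1,2,4\}$. In the remaining factors $F_s=D_s$ and $0\in D_\star$, so the first and third inclusions are trivial. The second is trivial when $0\in D_t$ or $D_s$ is the whole group, and otherwise it follows from~\eqref{eq:A}.

Each of the other assertions needs only one factor. The first three assertions of (c) hold modulo $12$, and the fourth holds modulo $31$. The first four assertions of (d) hold modulo $31$, and the fifth holds modulo $7$. Part (e) holds in the factor indexed by $u=t$, by counting binary $1$'s.
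\end{proof}

\subsection{Proof of the proposition}

We will choose finitely many integers $x$, called \emph{offsets}, let each of them \emph{carry} one of the sets $Y_x\in\{\{0\},X_1,\ldots,X_r,W\}$, and put
\begin{equation}\label{eq:U}
\cU:=\bigcup_x\,(x+M\cdot Y_x).
\end{equation}
Two distinct offsets $x,y$ then contribute $(Y_x*Y_y)(n)$ representations of $x+y+Mn$. To control coincidences among the sums $x+y$, we first lay out the equations in a free abelian group. We then pass to the integers and surround each point of the layout with copies of $W$ according to Lemma~\ref{lem:model}. These copies come in arithmetic progressions that are long enough to turn the congruences supplied by the lemma into equalities.

\begin{proof}[Proof of Proposition~\ref{prop:add}]
We may assume that $X_i$ does not occur in $\Phi_i$, by appending the duplicate $\langle\one_{X_i}\rangle$ to the system and using it instead.

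\smallskip\noindent\emph{Step 1: Sites.}
Let $L$ be the free abelian group on $e_0,e_1,\ldots,e_r$ and finitely many further generators introduced below. We use $r+540$ \emph{gates}, each with a \emph{target} $c\in L$: the sum $\Phi_i$ with target $e_i$ for each $1\le i\le r$, and $540$ copies of $\Psi$ with target $0$. Define a set $T\subseteq L\setminus\{0\}$ of \emph{sites}, each carrying a set, as follows.
\begin{itemize}
\item The site $pe_0$ carries $\{0\}$ for $p\in P$, and the site $e_i$ carries $X_i$ for $1\leq i\leq r$.
\item For each occurrence of a term $X_j*X_k$ in a gate with target $c$, take a new generator $f$. The sites $f$, $c-f$, $f-e_j$, $c-f-e_k$ carry $X_j$, $X_k$, $\{0\}$, $\{0\}$, respectively.
\item For each occurrence of a term $\one_{X_j}$ in a gate with target $c$, take a new generator $f$. The sites $f$, $c-f$, $f-e_j$ carry $X_j$, $\{0\}$, $\{0\}$, respectively.
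\end{itemize}
Apart from relations among multiples of $e_0$, the only ways for two elements of $T$ (possibly equal) to have their sum in $T\cup\{0\}$ are
\begin{equation}\label{eq:rel}
f+(c-f)=c,\qquad (f-e_j)+e_j=f,\qquad (c-f-e_k)+e_k=c-f,
\end{equation}
the last occurring only for product terms. Indeed, if neither summand involves an $f$, then both must be multiples of $e_0$. If exactly one does, then the sum must be the other site with the same coefficient of that $f$. If both do, then the $f$'s must cancel, and the sum is $c$, $c-e_j$, $c-e_k$, or $c-e_j-e_k$. Only the first of these lies in $T\cup\{0\}$, since $c\neq e_j,e_k$.

Enlarge $T$ to a set of sites $S$ by adding the following pairs, each involving a new generator $z$:
\begin{itemize}
\item $z_t$ and $t-z_t$, for each $t\in T$;
\item $z_{t,t'}$ and $t+t'-z_{t,t'}$, for all $t,t'\in T$ with $t+t'\notin T\cup\{0\}$.
\end{itemize}
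Each $z$ occurs in exactly two sites, with opposite signs. Hence the only new ways for two sites to have their sum in $S\cup\{0\}$ are the relations $z_t+(t-z_t)=t$.

Apply Lemma~\ref{lem:model} to $T$, and identify $H$ with $\Z/m\Z$; note that $m\geq|T|>r$. For $s\in S\setminus T$, set $D_s:=D_\star$ and $F_s:=F_\star$. Choose a homomorphism $\varphi\colon L\to\Z$ with $\varphi(e_0)=1$ and an integer $Q>\max P$ such that, for $s,s',s''\in S\cup\{0\}$,
\begin{equation}\label{eq:generic}
\varphi(s)+\varphi(s')\equiv\varphi(s'')\pmod Q\quad\Longrightarrow\quad s+s'=s''.
\end{equation}
(Send the other generators to rapidly increasing integers, and then take $Q$ large.) Put $q:=Qm$.

\smallskip\noindent\emph{Step 2: Placing the sites.}
A \emph{source} is an integer $Q\eta\in[-60q,120q)$ with $\eta\bmod m\in\Sigma$. There are $3\cdot180=540$ sources; fix one of them and call it $b_0$. We now choose integers $o(s)\equiv\varphi(s)\pmod Q$ for $s\in S\cup\{0\}$.

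Set $o(0):=0$ and $o(pe_0):=p$. For $1\le i\le r$, choose $o(e_i)$ within $Q$ of $(-50+10i/r)q$. Assign to each gate a number $b$, namely $b=o(e_i)$ for the gate $\Phi_i$, and a different source for each copy of $\Psi$. For a term $X_j*X_k$ of this gate, choose $o(f)$ within $Q$ of $b/2$. For a term $\one_{X_j}$, choose $o(f)$ within $Q$ of $(b+o(e_j))/2$. Then set
$$o(c-f):=b-o(f),\qquad o(f-e_j):=o(f)-o(e_j),\qquad o(c-f-e_k):=o(c-f)-o(e_k).$$
Finally, set $o(z):=\varphi(z)$ for each generator $z$, and
$$o(t-z_t):=o(t)-o(z_t),\qquad o(t+t'-z_{t,t'}):=o(t)+o(t')-o(z_{t,t'})-b_0.$$

These choices give $o(t)\in[-51q,111q]$ for all $t\in T$. Moreover, $o(t)>Q$ whenever $t\in T$ carries $\{0\}$ and is not a multiple of $e_0$. For a site coming from a product term, we have $o(t)\geq-30q+40q-2Q$. For a site coming from a term $\one_{X_j}$ of $\Phi_i$, we have $j<i$ and hence $o(t)\geq5q/r-2Q\geq3Q$.

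\smallskip\noindent\emph{Step 3: Offsets.}
Say that an integer has \emph{address} $(s,\eta)\in(S\cup\{0\})\times H$ if it is congruent to $o(s)+Q\eta$ modulo $q$. By~\eqref{eq:generic}, an integer has at most one address. There are four kinds of offsets.
\begin{itemize}
\item For $t\in T$, the \emph{working offset} $o(t)$ carries the same set as $t$. Its address is $(t,0)$.
\item Each \emph{source} carries $W$. Its address lies in $\{0\}\times\Sigma$.
\item For $s\in S$ and $d\in D_s$, the integer in $(q,2q]$ with address $(s,d)$ is a \emph{shift}. It carries $\{0\}$.
\item Each sum of a shift and a source is a \emph{guard}. It carries $W$, and its address lies in $\{s\}\times F_s$ for some $s\in S$.
\end{itemize}
The four kinds are disjoint by Lemma~\ref{lem:model}(c) and (d). By Lemma~\ref{lem:model}(a), each guard is the sum of a shift and a source in exactly one way. All offsets lie in $[-60q,122q]$.

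Let $G$ be the set of sources and guards. Call a pair of offsets \emph{designated} if it consists of a shift and a source, or of the working offsets of the two summands in one of the relations~\eqref{eq:rel}.

\smallskip\noindent\emph{Claim 1: If the offsets $x,y$ (possibly equal) are not a designated pair and do not both carry $\{0\}$, then $x+y\in G+G$.}

We may assume that $x\notin G$. Then $x\in[-51q,111q]$, so $x+y\in[-111q,233q]$. Every integer in $[-58q,121q)$ that is congruent modulo $q$ to a guard is itself a guard. It therefore suffices to write $x+y$ as a sum of two guards modulo $q$, since we can then take both summands within $q$ of $(x+y)/2$. Each case now follows from Lemma~\ref{lem:model}(b).
\begin{itemize}
\item For a shift at site $s$ and a guard at site $s'$, use $D_s+F_{s'}\subseteq F_s+F_{s'}$.
\item For $o(t)$ and a shift or guard at site $s$, use $D_s\cup F_s\subseteq F_t+F_s$.
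\item For $o(t)$ and a source, use $\Sigma\subseteq F_\star+F_\star$ and the guards at $z_t$ and $t-z_t$.
\item For $o(t)$ and $o(t')$, our assumptions imply that $t+t'\notin T\cup\{0\}$. Use $\Sigma\subseteq F_\star+F_\star$ and the guards at $z_{t,t'}$ and $t+t'-z_{t,t'}$.
\end{itemize}

\smallskip\noindent\emph{Claim 2: The set $G+G$ contains no source, guard, or working offset.}

Consider two elements of $G$ with addresses in $\{s\}\times H$ and $\{s'\}\times H$. By~\eqref{eq:generic}, their sum can be an offset only if $s+s'\in S\cup\{0\}$. By Steps 1 and 2, the following table lists all of the possibilities for the address of the sum. Here $t,t',t''\in T$, and necessarily $t,t'\neq t''$ in the third row.
\begin{center}
\begin{tabular}{lll}
\toprule
relation&address of the sum lies in&parts of Lemma~\ref{lem:model}\\
\midrule
$0+0=0$&$\{0\}\times(\Sigma+\Sigma)$&(c)\\
$s+0=s$, \ $s\in S$&$\{s\}\times(F_s+\Sigma)$&(c), (d)\\
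$t+t'=t''$&$\{t''\}\times(F_t+F_{t'})$&(d), (e)\\
$t+t'=0$&$\{0\}\times(F_t+F_{t'}+\Sigma)$&(c)\\
$z_t+(t-z_t)=t$&$\{t\}\times(F_\star+F_\star)$&(d), (e)\\
\bottomrule
\end{tabular}
\end{center}
In each row, the indicated parts of the lemma show that no source, guard, or working offset has such an address.

\smallskip\noindent\emph{Step 4: Ulam's rule.}
Take $M:=1000q$, and define $\cU$ by~\eqref{eq:U}. The two inclusions in the proposition are clear. Every offset carrying $\{0\}$ either lies in $P$ or exceeds $Q$, so $\cU\subseteq\N$ and $\cU\cap[1,\max P]=P$.

Write a large integer as $a+Mn$ with $-M/2\leq a<M/2$. Its representations in $\cU$ come precisely from the pairs of offsets with sum $a$. Suppose first that $a\in G+G$. By Claim 2, either $a$ is a shift or it is not an offset, so $a+Mn\notin\cU$. If $a+Mn$ has any representation, then $n$ has two representations in $W$ because $W$ is absorbing. Two elements of $G$ with sum $a$ then provide two representations of $a+Mn$ in $\cU$. So~\eqref{eq:rule} holds.

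Suppose now that $a\notin G+G$. By Claim 1, only designated pairs contribute, and each of these consists of two distinct offsets. The number of representations of $a+Mn$ is therefore
\begin{itemize}
\item $\Phi_i(n)$ if $a=o(e_i)$ with $1\le i\le r$, and $\Psi(n)$ if $a$ is a source;
\item $\one_{Y_a}(n)$ if $a$ is a guard or any other working offset not carrying $\{0\}$;
\item $0$ if $a$ carries $\{0\}$ or is not an offset.
\end{itemize}
In each case this number equals $1$ exactly when $a+Mn\in\cU$.
\end{proof}

The construction is effective. The offsets and $M$ can be computed from $P$ and the formal expressions $\Phi_i,\Psi$. If the equations and the absorbing property hold for all $n\geq n_0$, where $n_0\ge1$, then $\cU\cap[1,(n_0+1)M]$ is an initial set for $\cU$.

\section{Proof of Theorem~\ref{thm:main}}

We exhibit $\cB$ as an absorbing output of a system of fifteen of its subsets. Let $w(n)$, the \emph{weight} of $n$, be the number of $1$'s in its binary expansion, and recall that $w(n+n')\leq w(n)+w(n')$.

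\subsection{Generating two binary digits}

For $a,b\in\Z/3\Z$, define
$$C_a:=\{2^j:j\geq0,\ j\equiv a\},\qquad O_{a,b}:=\{2^j+2^i:j>i\geq0,\ j\equiv a,\ i\equiv b\},$$
where the congruences are modulo $3$. These twelve sets partition $\cB$.

\begin{lemma}\label{lem:system}
The sets $C_a$, $3\cdot C_a$, and $O_{a,b}$, suitably ordered, form a system that has $\cB$ as an output.
\end{lemma}

\begin{proof}
We claim that
\begin{align}
C_{a+1}&\approx\langle C_a*C_a\rangle,\qquad 3\cdot C_{a+1}\approx\langle(3\cdot C_a)*(3\cdot C_a)\rangle,\label{eq:s1}\\
O_{a+1,b}&=\langle O_{a,b}*C_a+2\,O_{a,a}*C_b\rangle\qquad\text{for }a\neq b,\label{eq:s2}\\
O_{b+1,b}&=\langle O_{b,b}*C_b+\one_{3\cdot C_b}+2\,\one_{O_{b,b+1}}\rangle.\label{eq:s3}
\end{align}
Listing the three sets $O_{b+1,b}$ last then gives a system.

Equation~\eqref{eq:s1} holds because each sum of two distinct elements is counted twice. For the other two equations, consider the sum of $2^j+2^i\in O_{a,b}$ (where $j>i$) and $2^l\in C_a$. Suppose that $a\neq b$. The sums with $l=j$ give each element of $O_{a+1,b}$ once. The other sums lie in $O_{a,a}+C_b$, all of whose elements have weight $3$. This proves~\eqref{eq:s2}. Suppose instead that $a=b$. The sums with $l=j$ give each element of $O_{b+1,b}\setminus(3\cdot C_b)$ once, and the sums with $l=i$ lie in $O_{b,b+1}$. The other sums have weight $3$, and each of them arises three times. This proves~\eqref{eq:s3}.

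Now let
$$\Psi:=\sum_a\bigl(C_a*C_{a+1}+O_{a,a+1}*C_a+(3\cdot C_a)*C_a+2\,O_{a,a}*C_{a+1}\bigr).$$
The first terms count each element of $\bigcup_{a\neq b}O_{a,b}$ once. As we just saw, the second term counts each element of $O_{a+1,a+1}$ once, and its other sums lie in $O_{a,a}+C_{a+1}$. The third term counts each element of $4\cdot C_a$ once, and its other sums $2^j+2^l+2^{j+1}$ also lie in $O_{a,a}+C_{a+1}$. The fourth term removes all of these other sums and is supported on numbers of weight $3$. Hence $\langle\Psi\rangle=\cB\setminus\{1,2\}$.
\end{proof}

\subsection{Clean-up}

It remains to check absorption. This is a slight strengthening of Kravitz's observation about $\cB$. The same exchange of summands underlies Bedert's small sets with no unique sum~\cite{bed}.

\begin{lemma}\label{lem:two}
Every $n\geq5$ of weight at most $4$ has at least two representations in $\cB$.
\end{lemma}

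\begin{proof}
If $w(n)$ is $3$ or $4$, then there are three ways to split the binary digits of $n$ into two groups of size at most $2$. If $n=a+b$ with $a>b$ powers of $2$, then a second representation is $(a/2+b)+a/2$ when $b<a/2$, and $(a+b/2)+b/2$ when $b=a/2$. If $w(n)=1$, then $n=3n/4+n/4=5n/8+3n/8$.
\end{proof}

Every set in the system of Lemma~\ref{lem:system} is contained in $\cB$, so $\cB$ is an absorbing output by Lemma~\ref{lem:two}. Proposition~\ref{prop:add} gives an Ulam sequence $\cU$ with the prescribed beginning such that
$$b_0+M\cdot\cB\subseteq\cU\subseteq[-M,M]+M\cdot(\cB\cup\{0\}).$$
Thus $|\cU\cap[1,x]|\asymp(\log x)^2$, or equivalently $\log u_n\asymp\sqrt n$. This proves Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:rates}}

Fix an admissible $h$, and set $h(0):=0$. All intervals in this section are intervals of integers.

\subsection{Thickening}

We replace each element of $\cB$ by an interval whose length is dictated by $h$. For $2^k\leq v<2^{k+1}$, let $\ell(v):=2^{k-h(k)}$. The function $\ell$ is nondecreasing, and $\ell(2^k)\leq2^{k-1}$ for $k\geq1$. Define
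$$V:=\bigcup_{v\in\cB}[v,v+\ell(v)].$$
Let $k\geq1$ and $\lambda:=\ell(2^k)$. The set $V\cap[2^k,2^{k+1})$ contains the $h(k)$ disjoint intervals $[2^k+2^i,2^k+2^i+\lambda)$ with $k-h(k)\leq i<k$, and it is covered by these intervals, their right endpoints, and $[2^k,2^k+\lambda)$. Hence
\begin{equation}\label{eq:count}
h(k)2^{k-h(k)}\leq|V\cap[2^k,2^{k+1})|\leq3h(k)2^{k-h(k)}.
\end{equation}
The thickening creates no large unique sums.

\begin{lemma}\label{lem:thick}
Every $n\geq5$ in $V+V$ has at least two representations in $V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:two}, we may assume that $w(n)\geq5$. We first find powers of two $a>b>c>d$ such that
\begin{equation}\label{eq:four}
0\leq n-(a+b+c+d)\leq\ell(a)+\ell(b).
\end{equation}
Write $n=v+v'+\rho$, where $v\geq v'$ lie in $\cB$ and $0\leq\rho\leq\ell(v)+\ell(v')$. If $w(v+v')=4$, then $v$ and $v'$ together have four distinct binary digits, and these satisfy~\eqref{eq:four}. Otherwise, let $\varepsilon$ be the largest power of $2$ not exceeding $\rho$, which is positive since $w(n)\ge5$. Then $w(v+v'+\varepsilon)\leq4$. The largest integer of weight at most $4$ not exceeding $n$ is the sum $a+b+c+d$ of the four leading nonzero binary digits of $n$. So $n-(a+b+c+d)\leq\rho-\varepsilon<\rho/2\leq\ell(n)=\ell(a)$, and~\eqref{eq:four} again holds.

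Now write $n-(a+b+c+d)=\rho_1+\rho_2$ with $\rho_1\leq\ell(a)$, $\rho_2\leq\ell(b)$, and $\rho_1\geq\rho_2\geq0$. Then
$$n=(a+c+\rho_1)+(b+d+\rho_2)=(a+d+\rho_1)+(b+c+\rho_2).$$
All four summands lie in $V$. In each expression the first summand is strictly larger than the second, so these are two different representations.
\end{proof}

\subsection{The key computational step}

\begin{lemma}\label{lem:key}
The system of Lemma~\ref{lem:system} extends to a system of subsets of $V$ that includes $V$ itself.
\end{lemma}

We make two preparations. First, systems can perform Boolean operations, since
$$Z\setminus Z'=\langle\one_Z+2\,\one_{Z'}\rangle\qquad\text{and}\qquad Z\setminus(X+Y)=\langle\one_Z+2\,X*Y\rangle,$$
and differences generate all Boolean operations on subsets of $Z$. So we may specify a member of a system as the intersection of an earlier member $Z$ with any Boolean combination of \emph{earlier} members and of sumsets of two \emph{arbitrary} members. This only requires inserting some further subsets of $Z$ into the list. Unions of earlier members are also available, since $Z\cup Z'=\langle\one_Z+\one_{Z'\setminus Z}\rangle$.

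Second, we put the machine for $h$ in a standard form. A \emph{stack machine} has finitely many states and finitely many stacks over a finite alphabet, all empty at time $0$. Its \emph{situation} consists of its state and the top symbol (or emptiness) of each stack. In each step the situation determines a new state and, for each stack, whether to push one symbol, pop one symbol, or do nothing.

There is a stack machine whose first stack has height $h(k)$ at each time $k\geq1$, with a special symbol $\#$ at the bottom and nowhere else. Indeed, for a suitable constant $c$, a Turing machine can write the $k$-th increment of $h$ on a tape before time $ck$, and a second head on this tape can read it at time $ck$. By a theorem of Fischer, Meyer, and Rosenberg~\cite{FMR}, a Turing machine with several heads per tape can be simulated in real time by a multitape machine with one head per tape. A tape is a pair of stacks, and we can merge $c$ steps into one by storing each stack in blocks of $c$ symbols and keeping its top few symbols in the state. We add one more stack, which receives $\#$ in a preliminary step and then follows the increments.

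\begin{proof}[Proof of Lemma~\ref{lem:key}]
Write $(k,i)$ for the number $2^k+2^i$, where $0\leq i<k$, and think of it as a cell in row $k$ of a triangular array. Append to the system the sets
$$\{1\},\qquad C:=\bigcup_aC_a,\qquad 3\cdot C,\qquad\Omega_a:=\bigcup_bO_{a,b},\qquad\Omega:=\bigcup_a\Omega_a,\qquad\cB.$$
Thus $\Omega$ is the set of cells, and $3\cdot C$ consists of the last cell of each row. A sum $2^k+2^i+2^l$ with $i<k$ lies in $\cB$ only if $l\in\{k,i\}$. Consequently, for $X\subseteq\Omega$ and $Y\subseteq C$ we have
\begin{align*}
\up(X)&:=\{(k+1,i):(k,i)\in X\}=\textstyle\bigcup_a\bigl(\Omega_{a+1}\cap((X\cap\Omega_a)+C)\bigr),\\
\rt(X)&:=\{(k,i+1):(k,i)\in X,\ i+1<k\}=\textstyle\bigcup_a\bigl(\Omega_a\cap((X\cap\Omega_a)+C)\bigr),\\
\last(X)&:=\{2^{k+1}:(k,k-1)\in X\}=C\cap(X+C),\\
\row(Y)&:=\{(k,i)\in\Omega:2^k\in Y\}=\bigl(\Omega\cap(Y+\{1\})\bigr)\cup\rt(\row(Y)),
\end{align*}
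and also $2\cdot Y=C\cap(Y+C)$. The arguments $X,Y$ enter these formulas only through sumsets, so the results may precede the arguments in a system.

We record the configuration of the stack machine at time $k$ in row $k$. For each state $\omega$, situation $\pi$, stack $\nu$, and symbol $\gamma$, let
\begin{align*}
R_\omega&:=\{2^k:\text{the state at time $k$ is $\omega$}\},\\
I_\pi&:=\{2^{k+1}:\text{the situation at time $k$ is $\pi$}\},\\
K_{\nu,\gamma}&:=\{(k,i):\text{at time $k$, the $(k-i)$-th symbol from the top of stack $\nu$ is $\gamma$}\}.
\end{align*}
At time $k$ each stack has height at most $k$, so it fits in its row. Each $I_\pi$ is a Boolean combination of the sets $2\cdot R_\omega$ and $\last(K_{\nu,\gamma})$. Each $R_\omega$ is, apart from possibly the element $1$, a union of sets $I_\pi$. Finally, each $K=K_{\nu,\gamma}$ is the union over $\pi$ of the intersection of $\row(I_\pi)$ with
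$$\begin{cases}
\up(K)\cup(3\cdot C)&\text{if $\pi$ pushes $\gamma$ onto stack $\nu$,}\\
\up(K)&\text{if $\pi$ pushes another symbol onto stack $\nu$,}\\
\rt(\up(K))&\text{if $\pi$ leaves stack $\nu$ alone,}\\
\rt(\rt(\up(K)))&\text{if $\pi$ pops stack $\nu$.}
\end{cases}$$
We therefore obtain a system of subsets of $\cB$ by appending, in order: the results of all of the operations used here (with $\rt(\row(I_\pi))$ before $\row(I_\pi)$); the sets $I_\pi$; the sets $R_\omega$ and $K_{\nu,\gamma}$; and the sets $X\cap\Omega_a$ for each argument $X$ of $\up$ or $\rt$. In particular, this system includes
$$E:=K_{1,\#}=\{2^k+\ell(2^k):k\geq1\}.$$

It remains to fill in the intervals. The set $J:=\bigcup_{k\geq0}[2^k,2^k+\ell(2^k))$ satisfies
$$J\approx\langle J*\{1\}+\one_C+2\,\one_E\rangle,$$
since the second term starts each interval, the first continues it, and the third stops it. By the monotonicity of $\ell$, we have
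$$V':=\bigcup_{v\in\cB}[v,v+\ell(v))=J\cup(J+C).$$
We finish by appending $J$ and then, in order, the sets
$$V'+1=\langle V'*\{1\}\rangle,\qquad V=\cB\cup(V'+1),\qquad V'=V\cap(J\cup(J+C)).$$
All of these are contained in $V$.
\end{proof}

\subsection{Clean-up}

We cannot yet apply Proposition~\ref{prop:add}, because an output must be given by product terms alone. To arrange this, dilate every set in the system of Lemma~\ref{lem:key} by $3$, append the set $\{1,2\}$, and define
$$W:=(3\cdot\cB)\cup(3\cdot V+\{1,2\}).$$
This is an output of the new system: take the dilated version of the sum $\Psi$ from Lemma~\ref{lem:system}, which is supported on multiples of $3$, and add the term $(3\cdot V)*\{1,2\}$.

We check that $W$ is absorbing. All of the sets concerned lie in $3\cdot(V\cup\{0\})+[0,2]$. Each $v\in V$ satisfies $v\in\cB$ or $v-1\in V$, and in particular $V\setminus\{1\}\subseteq V+V$. So it suffices to find two representations in $W$ of $3n+\rho$, where $n\in V+V$ is large and $0\leq\rho\leq4$. If $\rho\geq2$, write $\rho=\rho_1+\rho_2$ with $\rho_1,\rho_2\in\{1,2\}$. Each of the two representations $n=v+v'$ with $v>v'$ from Lemma~\ref{lem:thick} then gives a representation $(3v+\rho_1)+(3v'+\rho_2)$. If $\rho\leq1$ and $n-1\in V+V$, apply the same argument to $3(n-1)+(\rho+3)$. In the remaining case we have $\rho\le1$ and $n\in\cB+\cB$, and Lemma~\ref{lem:two} gives two representations $(3v+\rho)+3v'$ with $v>v'$ in $\cB$.

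Proposition~\ref{prop:add} now gives an Ulam sequence $\cU$ that contains a translate of $3M\cdot V$ and is covered by finitely many translates of this set. The quantity $h(k)2^{k-h(k)}$ changes by a bounded factor when $k$ increases by $1$, so Theorem~\ref{thm:rates} follows from~\eqref{eq:count}.

\begin{proof}[Proof of Corollary~\ref{cor}]
We describe $h$ by its word of increments, with exponents denoting repetition.

(a) For $\alpha=1$, take $h=1$. For $\alpha>1$, write $1-1/\alpha=a/b$, and concatenate the blocks $(1^a0^{b-a})^{2^i}$ for $i\geq1$, changing the last $0$ of each block to $1$. Then $h(k)=(1-1/\alpha)k+\log_2k+O(1)$, so $|\cU\cap[1,x]|\asymp x^{1/\alpha}$. Next, write $1/\beta-2=a/b$, and concatenate the blocks $1^{2^{bi}}0^a$. Then $h(k)=k-(1/\beta-2)\log_2k+O(1)$, so $|\cU\cap[1,x]|\asymp(\log x)^{1/\beta}$. Finally, concatenate the blocks $0^{2^i}1$, with an extra $1$ when $i$ is a power of $2$. Then $h(k)=\log_2k+\log_2\log_2k+O(1)$, so $|\cU\cap[1,x]|\asymp x/\log x$. In all cases each block can be printed in time proportional to its length, using unary counters.

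(b) The condition is necessary because every Ulam sequence is computable. Conversely, suppose that a program lists, in unary, rationals in $[0,1]$ that converge to $1-1/\alpha$. In stage $j=1,2,\ldots$, run this program for $j$ steps, let $\theta$ be the last rational listed (or $0$ if there is none), and print $\lfloor\theta j\rfloor$ ones followed by $j-\lfloor\theta j\rfloor$ zeros. This stage takes $O(j)$ steps. We obtain $h(k)/k\to1-1/\alpha$ and hence $|\cU\cap[1,x]|=x^{1/\alpha+o(1)}$.

(c) Whenever $h(k_0)=1$, print $1$'s while running a terminating computation of length at least $2^{2^{k_0}}$, and then print $-1$'s until $h$ returns to $1$. At the times $k_0$ we have $|\cU\cap[1,2^{k_0}]|\gg2^{k_0}$. At the following peak $k$, we have $j-h(j)\leq k_0$ for all $j\leq k$, so $|\cU\cap[1,2^k]|\ll2^{k_0}k^2\ll k^2\log k$.

(d) Given a Turing machine, write down a stack machine that simulates it on the empty input, keeping $h$ equal to $1$ until it halts and increasing $h$ at every later step. Whatever the machine, all of our equations and the absorbing property hold for $n\geq100$. By the remark after the proof of Proposition~\ref{prop:add}, we can compute an initial set for the resulting Ulam sequence. This sequence has $\log u_n\asymp\sqrt n$ if the machine halts and $u_n\asymp n$ if it does not. An algorithm as in (d) would therefore solve the halting problem.
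\end{proof}

\appendix

\section{Tightness of Theorem~\ref{thm:main}}\label{apdx}

We record why the upper bound of~\cite{kra} holds for every initial set $u_1<\cdots<u_d$. For $i>d$, the number $u_{i-1}+u_{i-2}$ has exactly one representation in $\{u_1,\ldots,u_{i-1}\}$, so $u_i<2u_{i-1}$. For $0<\delta\leq1/2$, restrict Kravitz's set of terms preceded by long gaps to
$$S(\delta):=\{u_i:d<i\leq n,\ u_{i-1}\leq(1-\delta)u_i\}.$$
The proof of~\cite[Lemma 3.1]{kra} applies Ulam's rule only to integers $x+y$ with $x,y\in S(\delta)$, and these exceed $u_d$. The proof of~\cite[Lemma 3.2]{kra} uses only that lemma and the gaps before the elements of $S(\delta)$. Both proofs therefore apply unchanged and give $|S(\delta)|\ll\delta^{-3/4}(\log\delta^{-1})^{3/4}\sqrt n$. Hence
$$\log\frac{u_n}{u_d}=\int_0^{1/2}\frac{|S(\delta)|}{1-\delta}\,d\delta\ll\sqrt n.$$

\section*{AI statement}
This paper was written by an AI system. None of the proofs relies on computer calculation.

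\begin{thebibliography}{99}

\bibitem{bed} B.~Bedert, On unique sums in Abelian groups, arXiv:2303.15134 (2023).

\bibitem{CF} J.~Cassaigne and S.~R.~Finch, A class of 1-additive sequences and quadratic recurrences, \emph{Experiment. Math.} \textbf{4} (1995), 49--60.

\bibitem{CS} F.~Cl\'ement and S.~Steinerberger, Small gaps in the Ulam sequence, \emph{C. R. Math.} \textbf{363} (2025), 941--949.

\bibitem{FMR} P.~C.~Fischer, A.~R.~Meyer, and A.~L.~Rosenberg, Real-time simulation of multihead tape units, \emph{J. ACM} \textbf{19} (1972), 590--607.

\bibitem{JO1} A.~Je\.z and A.~Okhotin, Conjunctive grammars over a unary alphabet: undecidability and unbounded growth, \emph{Theory Comput. Syst.} \textbf{46} (2010), 27--58.

\bibitem{JO2} A.~Je\.z and A.~Okhotin, One-nonterminal conjunctive grammars over a unary alphabet, \emph{Theory Comput. Syst.} \textbf{49} (2011), 319--342.

\bibitem{kra} N.~Kravitz, The Ulam sequence grows subexponentially, arXiv:2611.17584 (2026).

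\bibitem{nat} M.~B.~Nathanson, Sets with more sums than differences, \emph{Integers} \textbf{7} (2007), \#A05.

\bibitem{SS} J.~Schmerl and E.~Spiegel, The regularity of some 1-additive sequences, \emph{J. Combin. Theory Ser. A} \textbf{66} (1994), 172--175.

\bibitem{sho} A.~Shostka, The summand torus and two growth regimes of Ulam-type sequences, arXiv:2612.21349 (2026).

\bibitem{ulam} S.~M.~Ulam, Combinatorial analysis in infinite sets and some physical theories, \emph{SIAM Rev.} \textbf{6} (1964), 343--355.

\bibitem{wun} M.~C.~Wunderlich, The improbable behaviour of Ulam's summation sequence, in \emph{Computers in Number Theory}, Academic Press, 1971, 249--257.

\end{thebibliography}

\end{document}
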